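\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Vbar}{\overline{\V}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\LF}{\mathbf{LF}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bt}{\mathbin{\bar{\otimes}}}
\newcommand{\db}{\bar\partial}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\newtheorem{example}[definition]{Example}
\newtheorem*{example*}{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
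\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title{Vertex Algebras and Tame Factorization Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Bruegmann associates a holomorphic factorization algebra on the complex plane
with each $\Z$-graded vertex algebra. We prove that his construction is an
equivalence of categories onto the holomorphic factorization algebras which
satisfy a compactness condition, and that this condition cannot be dropped.
We identify the construction with the Kac--Moody and Virasoro factorization
envelopes. We also obtain every $\Z$-graded vertex algebra from a factorization
algebra of chain complexes satisfying homotopy codescent.
\end{abstract}

\noindent
A chiral conformal field theory can be recorded through its fields, which form
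a vertex algebra, or through its observables on open subsets of $\C$, which form
a factorization algebra. Costello and Gwilliam~\cite{CG} extract a vertex algebra
$\bV F$ from a suitable holomorphic factorization algebra $F$. In the other
direction, Bruegmann~\cite{Br} builds from each $\Z$-graded vertex algebra $\V$
a holomorphic factorization algebra $\bF\V$ of complete bornological vector
spaces and proves $\bV\bF\V\cong\V$. We determine when $\bF\bV F\cong F$.

\begin{introthm}\label{A}
The functors $\bF$ and $\bV$ are mutually inverse equivalences between the
category of $\Z$-graded vertex algebras and the category of tame holomorphic
factorization algebras on $\C$.
\end{introthm}

Theorem~\ref{thm:main} contains the detailed versions of all four theorems of this
introduction. We call $F$ \emph{tame} if it admits a filtration, compatible with
products and Weiss covers, in each step of which the map from a disc to a larger
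concentric disc is compact. The model is the filtration of the observables of a
current algebra by the number of currents. The definition does not mention weight
spaces or fields. Discreteness of the weight spaces and meromorphicity of the
operator product expansion (OPE), which are hypotheses in~\cite{Br}, follow from it.
One might hope that these two hypotheses alone give an equivalence. This fails for
the standard models, among them the Heisenberg, universal affine, Virasoro and
moonshine vertex algebras.

\begin{introthm}\label{B}
Let $\V$ be bounded below with finite-dimensional weight spaces, and suppose that
$\dim\V_k$ is not bounded by a polynomial in $k$. Then there is a holomorphic
factorization algebra $F$ with discrete weight spaces and meromorphic OPE such that
$\bV F\cong\V$ and $F\not\cong\bF\V$.
\end{introthm}

The other known source of holomorphic factorization algebras with a prescribed
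vertex algebra is the factorization envelope~\cite{CG,Wi,Ni2}.

\begin{introthm}\label{C}
Let $\hat L$ be a one-dimensional central extension of a $\Z$-graded Lie conformal
algebra which is free over $\C[T]$ on homogeneous generators, and let $V(\hat L)$ be
its enveloping vertex algebra. Then the twisted factorization envelope of $\hat L$
is a resolution of $\bF V(\hat L)$.
\end{introthm}

\begin{example*}
Bruegmann conjectures that $\bF V_{\fg,\kappa}$, for the universal affine vertex
algebra $V_{\fg,\kappa}$, is quasi-isomorphic to the Kac--Moody factorization algebra
of~\cite{CG} as a prefactorization algebra of differentiable chain complexes. He also
asks whether it is the zeroth bornological homology of the latter.
Theorem~\ref{C} answers the question affirmatively. It proves the conjecture when
smooth maps to a bornological space are defined in the way that~\cite{Br} defines
holomorphic maps, through Banach subobjects. The convention matters: with the weaker
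notion of smoothness from~\cite{KM}, the conjecture is false
(Remark~\ref{rem:weak}).
\end{example*}

Nishinaka~\cite{Ni2}, in the version of September 2026, lists as open both the
problem of finding a class of factorization algebras on which $\bF$ gives an
equivalence and the comparison of $\bF$ with the Kac--Moody and Virasoro envelopes.
Theorems~\ref{A} and~\ref{C} solve these two problems.

For chain complexes, Costello and Gwilliam require the whole \v{C}ech complex of a
Weiss cover to be exact. Example~\ref{ex:cech} shows that $\bF\V$ can fail this
requirement. A derived version of $\bF$ meets it.

\begin{introthm}\label{D}
Every $\Z$-graded vertex algebra is the vertex algebra of a holomorphic homotopy
factorization algebra on $\C$, which depends on it functorially.
\end{introthm}

Section~\ref{sec:tame} proves Theorems~\ref{A} and~\ref{B}, and
Section~\ref{sec:env} proves Theorems~\ref{C} and~\ref{D}. We do not classify the
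factorization algebras which are not tame, and we do not claim an equivalence of
homotopy theories in Theorem~\ref{D}.

\tableofcontents

\section{Tame Factorization Algebras}\label{sec:tame}

We first show that $\bF$ is left adjoint to $\bV$. This reduces Theorem~\ref{A} to a
statement about bounded sets of observables on the unit disc. Such a set can be cut
into pieces supported on small discs. Up to fields of low weight and products of lower
filtration, the pieces of a suitably chosen set are small rescaled copies of the set
itself. Iterating this decomposition gives a convergent series of smeared fields.

\paragraph{Related work.}
Nishinaka~\cite{Ni1,Ni2} extracts vertex algebras without assuming discreteness.
In~\cite{Ni1} he also attaches locally constant factorization algebras of locally convex
spaces to commutative vertex algebras, which suggests that $\bV F$ does not determine $F$
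in the commutative case. The idea that compactness forces a net of observables to be
governed by pointlike fields comes from algebraic quantum field theory, see~\cite{HS,Bo}.
Our way of exploiting compactness is modeled on the finiteness theorem of Cartan and
Serre~\cite{CS}.

\subsection{Functional-Analytic Preliminaries}

All spaces are complete convex bornological vector spaces over $\C$, as
in~\cite[Section~1.1]{Br}. A \emph{Banach subobject} of $X$ is a subspace with a complete
norm whose unit ball is bounded in $X$. Every bounded set is bounded in one of these.
A map to $X$ is \emph{holomorphic} if it is locally a holomorphic map to a Banach
subobject, and $X$ is \emph{discrete} if its bounded sets span finite-dimensional
subspaces. Cokernels are quotients by the bornological closure of the image, so the
epimorphisms are the maps with dense image. The completed tensor product $\bt$ commutes
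with colimits in each variable. The space $\Hom(X,Y)$ of bounded linear maps carries the
equibounded bornology.

\begin{definition}
A bounded linear map $f:X\to Y$ is a \emph{quotient map} if every bounded subset of $Y$
is contained in the image of a bounded set. It is \emph{compact} if there are Banach
subobjects $H\subseteq H'$ of $Y$, with compact inclusion, such that $f$ is a bounded map
to $H$.
\end{definition}

The quotient maps are the cokernels, so $\bt$ preserves them. An injective quotient map is
an isomorphism. A map which factors through a compact operator between Banach spaces is
compact, as one sees by replacing the two Banach spaces by their images. Hence compact maps
are stable under finite sums and under composition with bounded maps. If $q$ is a quotient
map and $fq$ is compact, then $f$ is compact.

For $\Omega\subseteq\C^m$ open, $\cO'(\Omega)$ is the space of analytic functionals with
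the equicontinuous bornology. The map $z\mapsto\delta_z$ is
holomorphic~\cite[Proposition~1.4.14]{Br}.

\begin{lemma}\label{lem:smear}
Let $\Omega$ be Stein and $f:\Omega\to X$ holomorphic. There is a unique bounded linear
map $\cO'(\Omega)\to X$ sending $\delta_z$ to $f(z)$ for all $z$.
\end{lemma}
\begin{proof}
By the Hahn--Banach theorem, a functional $\alpha$ bounded by $c\|\cdot\|_K$ is represented
by a measure $\nu$ on the compact set $K$ of total variation at most $c$. Then
$\alpha=\int\delta_z\,d\nu(z)$ in a Banach subobject, so $\alpha$ has to be sent to
$\int f\,d\nu$. This formula gives a bounded linear map once we know that it is independent
of $\nu$. Suppose $\nu$ annihilates $\cO(\Omega)$. The holomorphic hull $\hat K$ of $K$ is
compact, and by the Oka--Weil theorem $\nu$ annihilates all functions holomorphic near
$\hat K$. Near $\hat K$, the map $f$ is holomorphic with values in one Banach subobject.
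Applying the functionals of that Banach space gives $\int f\,d\nu=0$.
\end{proof}

Let $B_r$ be the open disc of radius $r$ around $0$, and let $D=B_1$. Put
$\Pi(z)=\prod_{i<j}(z_i-z_j)$ and $\Delta=\Pi^{-1}(0)$. The set $U^m\setminus\Delta$ is Stein
for each open $U\subseteq\C$.

\begin{lemma}\label{lem:cauchy}
\begin{enumerate}
\item[(a)] For $r<R$ and $N\ge0$ there is a compact map $\alpha\mapsto\tilde\alpha$ from
$\cO'(B_r^m\setminus\Delta)$ to $\cO'(B_R^m\setminus\Delta)$ such that $\alpha$ and
$\tilde\alpha$ agree on $\Pi^{-N}\cO(B_R^m)$.
\item[(b)] The pushforward $\cO'(D^m\setminus\Delta)\to\cO'(D^m)$ is a quotient map.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $r<r_1<\dots<r_m<R$. The torus $\mathbf T=\{|\zeta_i|=r_i\}$ lies in
$B_R^m\setminus\Delta$. Put
\[
h_\alpha(\zeta)=(2\pi i)^{-m}\,\alpha\Big(z\mapsto\Pi(z)^{-N}\prod_i(\zeta_i-z_i)^{-1}\Big),
\qquad
\tilde\alpha(f)=\int_{\mathbf T}f\,\Pi^N h_\alpha\,d\zeta .
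\]
The agreement is Cauchy's formula. The map factors through the compact inclusion
$C^1(\mathbf T)\to C^0(\mathbf T)$, which proves (a). A bounded subset of $\cO'(D^m)$ comes
from a bounded subset of $\cO'(B_r^m)$ for some $r<1$. The same formulas with $N=0$ and $R=1$
lift it to a bounded set, which proves (b).
\end{proof}

\subsection{Holomorphic Factorization Algebras and Vertex Algebras}

We recall what we need from~\cite{Br}. A prefactorization algebra $F$ on $\C$ has a unit and
associative, symmetric multiplication maps
$M^{U_1,\dots,U_m}_V:F(U_1)\bt\cdots\bt F(U_m)\to F(V)$ for disjoint open $U_i\subseteq V$.
An open cover is a \emph{Weiss cover} if each finite set of points lies in one of its members.
A \emph{factorization algebra} is a prefactorization algebra such that $\C\cong F(\emptyset)$
and $F(U)\bt F(V)\cong F(U\sqcup V)$ via the structure maps, and such that
\[
\bigoplus_{i,j}F(U_i\cap U_j)\rightrightarrows\bigoplus_iF(U_i)\to F(U)
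\]
is a coequalizer for every Weiss cover $(U_i)$ of an open set $U$. Discs are round and open.
A \emph{multidisc} is a finite, possibly empty, disjoint union of discs.

A precosheaf or prefactorization algebra is \emph{holomorphic} if it is equipped with invariance
isomorphisms $\sigma_g:F(U)\to F(gU)$ for the affine maps $g(u)=g'u+w$, $g'\ne0$, such that
\[
g\longmapsto\rho_{U,V}(g)=M^{gU}_V\sigma_g\in\Hom(F(U),F(V))
\]
is holomorphic on the interior of $\{g\mid gU\subseteq V\}$. Morphisms are required to respect
all structure maps, including the $\sigma_g$. Holomorphicity passes to direct sums, direct
summands, completed tensor products and quotients, see~\cite[Propositions~1.4.16--1.4.18]{Br}.

Let $S$ be the semigroup of affine maps with $|g'|+|w|<1$. It acts on $F(D)$ by
$g.x=\rho_{D,D}(g)x$, and it contains the dilations by $q$ for $0<|q|<1$. The Laurent coefficients
in $\rho_{D,D}(q)=\sum_kq^kl_k$ are bounded projections onto the weight spaces
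$F(D)_k=\{x\mid q.x=q^kx\text{ for all }q\}$, and
\begin{equation}\label{eq:sum}
x=\sum_{k\in\Z}l_kx\qquad\text{if $x\in F(D)$ comes from $F(B_r)$ for some $r<1$},
\end{equation}
see~\cite[Propositions~1.2.9 and~1.2.10]{Br}. We put $\bV F=\bigoplus_kF(D)_k$, which agrees with the
definition in~\cite{Br} by Proposition~1.2.6 there.

For $a\in F(D)_k$ and $z\in U$, the element $a(z)=q^{-k}\rho_{D,U}(u\mapsto qu+z)a$ of $F(U)$ does not
depend on the small number $q$. It is holomorphic in $z$, and $\sigma_ga(z)=(g')^ka(gz)$. If $F$ is a
prefactorization algebra, multiplying such elements in small disjoint discs gives holomorphic maps
\[
\mu_U(a_1\otimes\dots\otimes a_m):U^m\setminus\Delta\to F(U),\qquad z\mapsto a_1(z_1)\cdots a_m(z_m).
\]
Suppose that the weight spaces are discrete. Then the $l_k\mu_D(a)$ are the components of maps $\mu(a)$
which satisfy all axioms of a geometric vertex algebra except possibly
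meromorphicity~\cite[Section~1.3]{Br}. That axiom asks that $z^N\mu(a\otimes b)(z,0)$ be holomorphic at
$z=0$ for some $N=N(a,b)$. If it holds, $F$ has \emph{meromorphic OPE}.

The categories of geometric vertex algebras and of $\Z$-graded vertex algebras are
isomorphic~\cite{Br2}, and we call their objects vertex algebras. Here $\mu(a)$ takes values in
$\Vbar=\prod_k\V_k$, with projections $p_k$, and continues $Y(a_1,z_1)\cdots Y(a_m,z_m)|0\rangle$
analytically. By locality, for each $a$ there is an $N$ such that all $\Pi^Np_k\mu(a)$ are polynomials.

\begin{lemma}\label{lem:mero}
Let $F$ be a holomorphic prefactorization algebra with discrete weight spaces. If every $x\in F(D)$
satisfies $l_kx=0$ for $k\ll0$, then $F$ has meromorphic OPE.
\end{lemma}
\begin{proof}
For homogeneous $a,b$, equivariance gives $p_k\mu(a\otimes b)(z,0)=z^{k-|a|-|b|}c_k$. The hypothesis for
$x=a(\frac12)b(0)$ says that $c_k=0$ for $k\ll0$.
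\end{proof}

Now let $\V$ be a vertex algebra, with the discrete bornology. Put
\[
E(U)=\bigoplus_{m\ge0}\big(\cO'(U^m\setminus\Delta)\otimes\V^{\otimes m}\big)_{\Sigma_m},
\qquad \ev_U[\alpha\otimes a]=\alpha(\mu(a))\in\Vbar .
\]
The multiplication of $E$ is the external product of functionals. Let $R^{disc}(U)\subseteq E(U)$ be spanned
by the products of $\ker\ev_d$ with $E(W)$, for discs $d$ and open sets $W$ with $d\sqcup W\subseteq U$. Then
$\bF\V(U)=E(U)/\overline{R^{disc}(U)}$.

\begin{theorem}[{\cite[Sections~1.4, 1.5, 2.2 and~2.3]{Br}}]\label{thm:Br}
Both $E$ and $\bF\V$ are holomorphic factorization algebras. The affine maps preserve the kernels of the maps
$\ev_U$. Each $\ev_U$ factors through $\bF\V(U)$, and the induced map is injective if $U$ is a disc. The
weight spaces of $\bF\V$ are discrete, its OPE is meromorphic, and $a\mapsto[\delta_0\otimes a]$ is an
isomorphism $\V\cong\bV\bF\V$, under which $l_k=p_k\ev_D$.
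\end{theorem}

\subsection{The Adjunction}

In this subsection, $F$ is a holomorphic prefactorization algebra with discrete weight spaces and
meromorphic OPE.

\begin{proposition}\label{prop:adj}
Every homomorphism $\phi:\V\to\bV F$ of vertex algebras is induced by a unique morphism
$\tilde\phi:\bF\V\to F$. It satisfies $l_k\tilde\phi_D=\phi\,p_k\ev_D$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:smear} there are unique bounded linear maps $\tilde\phi_U:E(U)\to F(U)$ with
\[
\tilde\phi_U[\delta_z\otimes a]=\mu_U(\phi^{\otimes m}a)(z).
\]
By the uniqueness part of that lemma, identities between bounded multilinear maps on the spaces $E(U)$ may
be tested on the elements $[\delta_z\otimes a]$. On these, $\tilde\phi$ respects multiplication, unit and
invariance by the definition of $\mu_U$, and $l_k\tilde\phi_D=\phi p_k\ev_D$ because $\phi$ is a homomorphism.

Each $e\in E(D)$ comes from some $E(B_r)$ with $r<1$. So~\eqref{eq:sum} gives
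$\tilde\phi_D(e)=\sum_k\phi p_k\ev_D(e)$, which vanishes if $\ev_D(e)=0$. By invariance, $\tilde\phi_d$ kills
$\ker\ev_d$ for every disc $d$. Therefore $\tilde\phi$ kills $R^{disc}$ and its closure, and it descends to a
morphism inducing $\phi$. Finally, $[\delta_z\otimes a]=\mu_U(a)(z)$ holds in $\bF\V(U)$, so every morphism
inducing $\phi$ satisfies the displayed formula.
\end{proof}

Thus $\bF$ is left adjoint to $\bV$. It is fully faithful by Theorem~\ref{thm:Br}. Let
$\varepsilon:\bF\bV F\to F$ be the counit. Since $l_k\varepsilon_D=p_k\ev_D$, the map $\varepsilon_D$ is
injective. By invariance, $\varepsilon$ is injective on all discs.

\begin{proposition}\label{prop:counit}
If $F$ is a factorization algebra and $\varepsilon_D$ is a quotient map, then $\varepsilon$ is an isomorphism.
\end{proposition}
\begin{proof}
The map $\varepsilon_D$ is an isomorphism. By invariance and multiplicativity, so is $\varepsilon_W$ for every
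multidisc $W$. The multidiscs in an open set $U$ form a Weiss cover, so $\varepsilon_U$ is an epimorphism for
all $U$. Now compare the two coequalizer diagrams of this cover. The counit is an isomorphism on the middle
terms and an epimorphism on the left terms. Hence it is an isomorphism on the coequalizers.
\end{proof}

\subsection{Compact Filtrations}

For a set $I$, let $\N^{(I)}$ be the free commutative monoid on $I$ with the componentwise order, and let
$|\lambda|$ be the sum of the components of $\lambda$. For $I$ a point, the following definition concerns
ordinary $\N$-filtrations. Larger sets $I$ accommodate vertex algebras of arbitrary dimension.

\begin{definition}\label{def:tame}
A \emph{filtration} of a holomorphic factorization algebra $F$ consists of a set $I$ and holomorphic
precosheaves $F^\lambda$, $\lambda\in\N^{(I)}$, with injective morphisms $F^\lambda\to F$, such that:
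\begin{enumerate}
\item[(a)] $F^0(U)$ is spanned by the unit, and each bounded subset of $F(U)$ is a bounded subset of some
$F^\lambda(U)$.
\item[(b)] For disjoint $U,V$, multiplication induces a quotient map
\[
\bigoplus_{\lambda'+\lambda''\le\lambda}F^{\lambda'}(U)\bt F^{\lambda''}(V)\to F^\lambda(U\sqcup V).
\]
\item[(c)] For each Weiss cover $(U_i)$ of $U$, the map $\bigoplus_iF^\lambda(U_i)\to F^\lambda(U)$ is a
quotient map.
\end{enumerate}
The filtration is \emph{compact} if $F^\lambda(B_r)\to F^\lambda(B_R)$ is compact for all $\lambda$ and all
$0<r<R<\infty$. We call $F$ \emph{tame} if it admits a compact filtration.
\end{definition}

Tameness is a property. Morphisms are not required to preserve filtrations.

\begin{proposition}\label{prop:Ftame}
For every vertex algebra $\V$, the factorization algebra $\bF\V$ has a compact filtration, indexed by a
homogeneous basis $I$ of $\V$, in which each $\dim F^\lambda(D)_k$ grows at most polynomially as $k\to\infty$.
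\end{proposition}
\begin{proof}
Write $E=\bigoplus_\lambda E_\lambda$, where $E_\lambda$ consists of the expressions $[\alpha\otimes a]$ in which
$a$ is a tensor product of basis vectors forming the multiset $\lambda$. Put
$E^\lambda=\bigoplus_{\lambda'\le\lambda}E_{\lambda'}$. Let $F^\lambda(U)$ be the quotient of $E^\lambda(U)$ by the
kernel of $E^\lambda(U)\to\bF\V(U)$. This is a holomorphic precosheaf. The multiplicativity and codescent
isomorphisms of $E$ respect the grading by $\lambda$. So (a), (b) and (c) hold for the $E^\lambda$, and they pass
to the quotients $F^\lambda$.

Only finitely many basis tensors $a$ occur in $E^\lambda$. Choose $N$ such that all $\Pi^Np_k\mu(a)$ are
polynomials for each of them. With $\tilde\alpha$ as in Lemma~\ref{lem:cauchy}, the expressions
$[\alpha\otimes a]$ and $[\tilde\alpha\otimes a]$ have the same evaluation, so they are equal in $F^\lambda(B_R)$.
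Hence the map $\alpha\mapsto[\alpha\otimes a]$ from $\cO'(B_r^m\setminus\Delta)$ to $F^\lambda(B_R)$ is compact.
The source of $F^\lambda(B_r)\to F^\lambda(B_R)$ is a quotient of a finite sum of these spaces of functionals, so
this map is compact too.

The space $F^\lambda(D)_k\subseteq\V_k$ is spanned by the coefficients of the polynomials $\Pi^Np_k\mu(a)$. These
are homogeneous of degree $k+O(1)$ in at most $|\lambda|$ variables, so the dimension is $O(k^{|\lambda|})$.
\end{proof}

\begin{proposition}\label{prop:weights}
In a compact filtration of $F$, each $F^\lambda(D)_k$ is finite-dimensional, and it vanishes for $k\ll0$. A tame
factorization algebra has discrete weight spaces and meromorphic OPE.
\end{proposition}
\begin{proof}
Dilation by $\frac12$ on $X=F^\lambda(D)$ factors through $F^\lambda(B_{1/2})\to X$, so it is compact. Thus it maps
$X$ boundedly to a Banach subobject $H\subseteq H'\subseteq X$, and its restriction to $H$ is a compact operator
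because it factors through $H\subseteq H'$. The weight space $X_k$ lies in the $2^{-k}$-eigenspace of this operator.
So $X_k$ is finite-dimensional, and it is zero once $2^{-k}$ exceeds the operator norm.

A bounded subset of $F(D)_k$ lies in some $F^\lambda(D)_k$, so $F(D)_k$ is discrete. Each element of $F(D)$ lies in
some $F^\lambda(D)$, so Lemma~\ref{lem:mero} applies.
\end{proof}

\subsection{Back to Tame Factorization Algebras}

To sum the series mentioned at the start of this section, we need to know how fast an observable can grow when it
is shrunk into a small disc.

\begin{lemma}\label{lem:growth}
Let $P$ be a holomorphic precosheaf, $N\ge0$ and $0<t<1$. Let $K\subseteq P(D)$ be bounded, with $l_kK=0$ for $k<-N$.
Then the set of all $|g'|^N g.x$ with $x\in K$ and $gD\subseteq B_t$ is bounded.
\end{lemma}
\begin{proof}
Let $g(u)=g'u+w$ with $|g'|+|w|\le t$, and put $\tau=(1-t)/2$. Then $g=h\circ q$, where
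\[
h(u)=(|g'|+\tau)u+w,\qquad q=\frac{g'}{|g'|+\tau}.
\]
The maps $h$ lie in a compact subset of $S$, so they act equiboundedly. Moreover $|g'|\le|q|\le t/(t+\tau)<1$. By the
Cauchy estimates, the operators $s^kl_k$, $k\in\Z$, are equibounded for any fixed $s$ with $t/(t+\tau)<s<1$. Hence the
elements $q^N(q.x)=\sum_{k\ge-N}q^{k+N}l_kx$ form a bounded set. Since $|g'|^N\le|q|^N$, the claim follows.
\end{proof}

\begin{theorem}\label{thm:tame}
If $F$ is tame, then $\varepsilon:\bF\bV F\to F$ is an isomorphism.
\end{theorem}
\begin{proof}
The counit is defined by Proposition~\ref{prop:weights}. Regard $Y=\bF\bV F(D)$ as a subspace of $F(D)$ by means of
$\varepsilon_D$, keeping its own bornology. Fix a compact filtration. By Proposition~\ref{prop:counit} and condition~(a),
it suffices to prove the following claim:
\[
\text{every bounded subset of $F^\lambda(D)$ is a bounded subset of $Y$.}
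\]
We use induction on $|\lambda|$. The case $\lambda=0$ is clear. By invariance, the induction hypothesis says that
$F^{\lambda'}(d)\to F(d)$ factors boundedly through $\bF\bV F(d)$ for all discs $d$ and all $\lambda'<\lambda$.

Put $X=F^\lambda(D)$, and choose $N\ge0$ with $X_k=0$ for $k<-N$. The discs $B_r$, $r<1$, form a Weiss cover of $D$. By~(c),
a given bounded subset of $X$ therefore comes from a bounded subset of some $F^\lambda(B_r)$. By compactness,
$F^\lambda(B_r)$ maps boundedly to a Banach subobject $H$ of $X$. It is enough to show that the unit ball $B$ of $H$ is a
bounded subset of $Y$.

\emph{Step 1: cutting $B$ into pieces.} The multidiscs all of whose components have the form $gB_{r/2}$ with $g\in S$ are
a Weiss cover of $D$. By~(c) and~(b), the set $B$ is contained in a finite sum of images of bounded subsets of spaces
\[
F^{\lambda_1}(d_1)\bt\cdots\bt F^{\lambda_m}(d_m),\qquad \lambda_1+\dots+\lambda_m\le\lambda,
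\]
where $d_1\sqcup\dots\sqcup d_m$ belongs to this cover. If all $\lambda_i$ are smaller than $\lambda$, the image is a bounded
subset of $Y$, by induction and because $\varepsilon$ respects multiplication. Otherwise one $\lambda_i$ equals $\lambda$ and
the others are zero, so the image comes from a bounded subset of $F^\lambda(d_i)$. Consequently there are
$g_1,\dots,g_J\in S$ with $J\ge1$, a bounded set $K_0\subseteq Y$, and a set $A\subseteq X$ which is the image of a bounded subset
of $F^\lambda(B_{r/2})$, such that
\begin{equation}\label{eq:cut}
B\subseteq K_0+g_1.A+\dots+g_J.A .
\end{equation}

\emph{Step 2: removing low weights.} Dilation by $q$ maps $F^\lambda(B_{r/2})$ to $F^\lambda(B_r)$, and hence to $H$,
holomorphically in $q$ for $0<|q|<2$. The Cauchy estimates on $|q|=\frac32$ give a constant $c$ with
$\|l_ky\|_H\le c(2/3)^k$ for all $y\in A$ and all $k$, and $y=\sum_{k\ge-N}l_ky$ in $H$. Let $\eta>0$. For $n$ large enough,
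$\sum_{k>n}l_ky\in\eta B$ for all $y\in A$. The sums $\sum_{-N\le k\le n}l_ky$ form a bounded subset of the
finite-dimensional space $\bigoplus_{-N\le k\le n}X_k\subseteq\bV F\subseteq Y$. So~\eqref{eq:cut} yields a bounded set
$K\subseteq Y$, depending on $\eta$, with
\begin{equation}\label{eq:self}
B\subseteq K+\eta\,(g_1.B+\dots+g_J.B).
\end{equation}
We may replace $K$ by $K\cap X$. Then $l_kK=0$ for $k<-N$. Note that $N$ and the $g_j$ do not depend on $\eta$.

\emph{Step 3: iteration.} Put $\theta=\min_j|g_j'|^N$ and take $\eta=\theta/(2J)$. For a word $w$ in $1,\dots,J$, let $g_w$ be
the corresponding composite of the $g_j$, with $g_\emptyset$ the identity. There is a $t<1$ such that $g_wD\subseteq B_t$ for all
nonempty $w$, and $|g_w'|^N\ge\theta^{|w|}$. By Lemma~\ref{lem:growth}, the sets $\theta^{|w|}g_w.K$ all lie in the closed unit ball
$K'$ of one Banach subobject of $Y$. Likewise the sets $\theta^{|w|}g_w.B$ all lie in the closed unit ball $B'$ of one Banach
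subobject of $X$.

Let $x=x_\emptyset\in B$. Applying~\eqref{eq:self} recursively, we choose $y_w\in K$ and $x_{wj}\in B$ with
$x_w=y_w+\eta\sum_jg_j.x_{wj}$. For every $n$ we get
\[
x=\sum_{i<n}\eta^i\sum_{|w|=i}g_w.y_w\;+\;\eta^n\sum_{|w|=n}g_w.x_w .
\]
There are $J^i$ words of length $i$. So the $i$-th term of the first sum lies in $2^{-i}K'$, and the last term lies in $2^{-n}B'$.
The series therefore converges in $Y$ to an element of $2K'$, and it converges to $x$ in $F(D)$. Limits in $F(D)$ are unique, so
$B\subseteq2K'$.
\end{proof}

\subsection{Factorization Algebras Which Are Not Tame}

We now prove Theorem~\ref{B} by admitting rapidly convergent infinite sums of fields as labels.

\begin{proposition}\label{prop:wild}
Let $\V$ be bounded below with finite-dimensional weight spaces whose dimensions are not polynomially bounded. There is a holomorphic
factorization algebra $F$ with discrete weight spaces and meromorphic OPE such that $\bV F\cong\V$ and $F$ is not tame.
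\end{proposition}
\begin{proof}
Choose a norm on each $\V_k$ and compact exhaustions $(K_{m,n})_{n\ge1}$ of the sets $\C^m\setminus\Delta$. Put $\omega_n=1$ for $n\le0$.
For $n\ge1$, the space $\bigoplus_{k\le n}\V_k$ is finite-dimensional, so there is an $\omega_n\ge1$ with
\[
\|p_j\mu(a_1\otimes\dots\otimes a_m)(z)\|\le\omega_n\prod_i\|a_i\|
\]
whenever $m,|j|\le n$, $z\in K_{m,n}$, and the $a_i$ are homogeneous of degree at most $n$. Let $A$ be the Fr\'echet space of those
$u\in\Vbar$ with $\sum_k\omega_kR^k\|p_ku\|<\infty$ for all $R>0$, with its usual bounded sets. The operators $R^kp_k$ are equibounded on
$A$ for each $R$. Hence $\C^\times$ acts holomorphically on $A$, and $\V\to A$ is an epimorphism.

Define $E_A$ like $E$, with $A$ in place of $\V$ and completed tensor products. It is a holomorphic factorization algebra. Indeed, the
proofs for $E$ in~\cite[Propositions~1.4.3, 1.4.19, 2.2.1 and~2.3.1]{Br} use only that the space of labels is a holomorphic representation
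of $\C^\times$ and that $\bt$ commutes with colimits. The maps $E(U)\to E_A(U)$ are epimorphisms.

Fix $m$, $j$ and $n_0\ge\max(1,m,|j|)$. Taking $n=\max(n_0,|a_1|,\dots,|a_m|)$ above gives
\[
\sup_{z\in K_{m,n_0}}\|p_j\mu(a_1\otimes\dots\otimes a_m)(z)\|\le\omega_{n_0}\prod_i\omega_{|a_i|}\|a_i\|
\]
for all homogeneous $a_i$. So $\mu$ extends to a bounded multilinear map on $A^m$, and $\ev_U$ extends to a bounded map $E_A(U)\to\Vbar$.

Let $F(U)$ be the pushout of $\bF\V(U)\leftarrow E(U)\to E_A(U)$, that is, the quotient of $E_A(U)$ by the closure of the image of
$R^{disc}(U)$. It is a holomorphic precosheaf, and it satisfies Weiss codescent because colimits commute. For disjoint $U,V$, bounded maps out
of $F(U)\bt F(V)$ are bounded bilinear maps on $E_A(U)\times E_A(V)$ which kill $R^{disc}$ in each variable. By density, this condition can be
tested with the other variable in $E$. Thus $F(U)\bt F(V)$ is the pushout of the three tensor products, which is $F(U\sqcup V)$. So $F$ is a
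holomorphic factorization algebra. It comes with a morphism $\pi:\bF\V\to F$ which is an epimorphism on each open set, and $\ev$ factors
through $F$.

The map $\V_k\to F(D)_k$ is a retract of $\pi_D$, so it has dense image. It is surjective because $\V_k$ is finite-dimensional, and it is injective
because $\ev$ factors through $F$. Hence $F$ has discrete weight spaces and meromorphic OPE, $\pi$ induces $\V\cong\bV F$, and $\pi$ is the counit
by Proposition~\ref{prop:adj}.

It remains to see that $\pi_D$ is not surjective. Enumerate the steps $F^{\lambda_1},F^{\lambda_2},\dots$ of the filtration of $\bF\V$ from
Proposition~\ref{prop:Ftame}. By the growth assumption, there are $k_1<k_2<\cdots$ and $u_n\in\V_{k_n}\setminus F^{\lambda_n}(D)_{k_n}$. Rescale the
$u_n$ so that $u=\sum_nu_n$ lies in $A$. The class of $[\delta_0\otimes u]$ in $F(D)$ evaluates to $u$. If it came from $x\in F^{\lambda_n}(D)$, we
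would get $u_n=l_{k_n}x\in F^{\lambda_n}(D)_{k_n}$, a contradiction. By Theorem~\ref{thm:tame}, $F$ is not tame.
\end{proof}

\section{Factorization Envelopes and Homotopy Codescent}\label{sec:env}

In this section we resolve $\bF\V$ by a Chevalley--Eilenberg complex of Dolbeault forms when $\V$ is an enveloping vertex algebra. We then resolve an
arbitrary vertex algebra by enveloping ones.

\paragraph{Related work.}
The envelopes below are those of Costello and Gwilliam~\cite[Section~5.5]{CG} in the affine case, of Williams~\cite{Wi} in the Virasoro case, and of
Nishinaka~\cite{Ni2} for $\N$-graded Lie conformal algebras. See also Vicedo~\cite{Vi}. These authors compute the associated vertex algebra, and our
computation of it follows their method. We repeat it because we need arbitrary $\Z$-gradings and information about bounded sets. The free vertex algebras
that we use were constructed by Roitman~\cite{Ro}. The chiral homology of Beilinson and Drinfeld~\cite{BD} is an algebro-geometric counterpart of our derived
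construction, but we do not compare the two.

\subsection{Strict Exactness}

\begin{definition}
A chain complex of complete bornological spaces is \emph{strictly exact} if every bounded set of cycles is contained in the image of a bounded set. A chain map
is a \emph{strict quasi-isomorphism} if its cone is strictly exact.
\end{definition}

Equivalently, the complex becomes exact when each space is replaced by its vector space of bounded families indexed by an arbitrary set. So the usual arguments
with first-quadrant double complexes apply. Direct sums and direct summands of strictly exact complexes are strictly exact.

A set of compactly supported smooth forms is bounded if the supports lie in one compact set and all derivatives are uniformly bounded. With this bornology,
$C_c^\infty(U)\bt C_c^\infty(V)\cong C_c^\infty(U\times V)$, see~\cite{Me}. A form $\alpha\in\Omega_c^{0,1}(U)$ defines the analytic functional
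\[
\langle\alpha,\phi\rangle=\frac1{2\pi i}\int\phi\,\alpha\wedge dz .
\]
Products of such functionals define a map $\Omega_c^{0,m}(U^m)\to\cO'(U^m)$.

\begin{lemma}\label{lem:dolb}
For $U\subseteq\C$ open, the following complex is strictly exact:
\[
0\to\Omega_c^{0,0}(U^m)\xrightarrow{\db}\cdots\xrightarrow{\db}\Omega_c^{0,m}(U^m)\to\cO'(U^m)\to0 .
\]
\end{lemma}
\begin{proof}
It is exact by Serre duality for the Stein manifold $U^m$, see~\cite{Se}. To lift a bounded set of functionals, represent them by measures of bounded variation on
a fixed compact set and convolve with a radial bump function of integral one and small support. By the mean value property, this does not change the functionals.

In the other degrees, let $Z$ be the Fr\'echet space of cycles supported in a given compact set. It is the union of the images of countably many Fr\'echet spaces
$\{\beta\mid\db\beta\in Z,\ \operatorname{supp}\beta\subseteq K_j\}$, where $(K_j)$ is a compact exhaustion. By Baire's theorem and the open mapping theorem, one of
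these maps onto $Z$. Bounded subsets of $Z$ are relatively compact, and compact sets lift along surjections of Fr\'echet spaces.
\end{proof}

For a complete bornological space $X$, let $X^{\sm}$ be the sheaf on smooth manifolds of maps which are locally smooth maps to a Banach subobject of $X$. This is a
differentiable vector space in the sense of~\cite{CG}. On compactly supported forms it is the smooth structure used there, because countably many bounded subsets of a
Fr\'echet space are always bounded in a single Banach subobject.

\begin{lemma}\label{lem:dvs}
The functor $X\mapsto X^{\sm}$ takes strictly exact complexes to exact complexes of sheaves.
\end{lemma}
\begin{proof}
Using a cutoff function, we represent a germ of a smooth family of cycles by a smooth map from a torus to a Banach subobject consisting of cycles. Its Fourier coefficients
decay rapidly. By strict exactness they have preimages of comparable norm in one Banach subobject. The Fourier series with these coefficients is a smooth lift.
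\end{proof}

\subsection{Factorization Envelopes}

Let $\fe$ be any $\Z$-graded vector space. Let $L=\C[T]\otimes\fe$ be a graded Lie conformal algebra, so that $|Ta|=|a|+1$ and $|a_{(n)}b|=|a|+|b|-n-1$. Let
$\hat L=L\oplus\C K$ be a graded central extension with $|K|=0$ and $TK=0$. The enveloping vertex algebra $V(\hat L)$ is universal among vertex algebras receiving a
homomorphism of Lie conformal algebras from $\hat L$ which sends $K$ to the vacuum. It has a PBW basis, obtained by applying to the vacuum the ordered monomials in the
operators $a_{(-n-1)}$, where $n\ge0$ and $a$ runs through a homogeneous basis of $\fe$. See~\cite{Kac,Pr}.

The quotient of $\Omega_c^{0,*}(U)\otimes\hat L$ by the image of $\partial_z\otimes1+1\otimes T$ is a dg Lie algebra, with differential $\db$ and bracket
\[
[f\otimes a,h\otimes b]=\sum_{n\ge0}\frac1{n!}(\partial_z^nf)\wedge h\otimes a_{(n)}b .
\]
Replacing $h\otimes K$ by the number $\langle h,1\rangle$, which is zero if $h$ is a function, gives a central extension of $\Omega_c^{0,*}(U)\otimes\fe$ by $\C$ in
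degree one.

\begin{definition}
The \emph{twisted factorization envelope} $C$ of $\hat L$ is the Chevalley--Eilenberg chain complex of this extension, with the central generator set equal to $1$:
\[
C(U)=\bigoplus_{m\ge0}\big(\Omega_c^{0,*}(U^m)[m]\otimes\fe^{\otimes m}\big)_{\Sigma_m}.
\]
\end{definition}

We grade $C$ homologically, so that products $\alpha_1\cdots\alpha_m$ of $\fe$-valued $(0,1)$-forms lie in $C_0$. For an $\fe$-valued function $f$, our sign convention is
\begin{equation}\label{eq:d}
d(f\alpha_1\cdots\alpha_m)=(\db f)\alpha_1\cdots\alpha_m+\sum_i[f,\alpha_i]\prod_{j\ne i}\alpha_j ,
\end{equation}
where the bracket includes its scalar part. The product in the symmetric algebra makes $C$ a prefactorization algebra, and $C(U)\bt C(V)\cong C(U\sqcup V)$. An affine map
acts by $\sigma_g(f\otimes a)=(g')^{|a|-1}(g^{-1})^*f\otimes a$. This respects $\db$, the bracket and the integration map.

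For $\fe=\fg$ in degree one, with $a_{(0)}b=[a,b]$ and $a_{(1)}b=\kappa(a,b)K$, we obtain the Kac--Moody factorization algebra of~\cite{CG}, with its cocycle normalized to
give level $\kappa$. The Virasoro conformal algebra similarly gives the envelope of~\cite{Wi}.

Let $C^{\le m}$ be the subcomplex of chains with at most $m$ factors. Put $G(U)=C_0(U)/dC_1(U)$, and let $G^{\le m}(U)$ be the image of $C_0^{\le m}(U)$. Both carry quotient
bornologies. Put
\[
\cS^m(U)=\big(\cO'(U^m)\otimes\fe^{\otimes m}\big)_{\Sigma_m}.
\]
The \emph{symbol} of a chain in $C_0^{\le m}(U)$ is the image in $\cS^m(U)$ of its component with $m$ factors, which we call its top component.

\begin{proposition}\label{prop:hom}
The spaces $G(U)$ and $G^{\le m}(U)$ are complete, and $C(U)\to G(U)$ is a strict quasi-isomorphism. Symbols define an equivariant quotient map $G^{\le m}(U)\to\cS^m(U)$.
Bounded subsets of its kernel are bounded subsets of $G^{\le m-1}(U)$.
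\end{proposition}
\begin{proof}
On $C^{\le m}/C^{\le m-1}$ the differential is $\db$, and by Lemma~\ref{lem:dolb} this complex is a strict resolution of $\cS^m$. This gives a reduction step. Suppose that the
elements of a bounded subset of $C_j^{\le m}$ have $\db$-closed top components if $j\ge1$, or vanishing symbols if $j=0$. Then we can move the set into a bounded subset of
$C_j^{\le m-1}$ by subtracting boundaries of a bounded subset of $C_{j+1}^{\le m}$.

Iterating this step proves strict exactness in positive degrees. If $c\in C_1^{\le n}$ and $dc\in C_0^{\le m}$ with $m<n$, the step applies to $c$ and leaves $dc$ unchanged.
Hence $dC_1\cap C_0^{\le m}=dC_1^{\le m}$, and the elements of this space have zero symbol. So symbols are defined on $G^{\le m}$, and the statements about them follow from
Lemma~\ref{lem:dolb} and the reduction step. It also follows that the step can be iterated on any bounded subset of $C_0$ contained in $dC_1$, so such a set lies in the image of
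a bounded set. Therefore $dC_1$ with its subspace bornology is isomorphic to the complete space $C_1/\ker d$. Thus $dC_1$ is closed, and the quotients are complete.
\end{proof}

The \emph{augmented \v{C}ech complex} of a precosheaf $P$ for a cover $(U_i)$ of $U$ is
\[
\cdots\to\bigoplus_{i,j}P(U_i\cap U_j)\to\bigoplus_iP(U_i)\to P(U)\to0 .
\]

\begin{proposition}\label{prop:G}
$G$ is a holomorphic factorization algebra. Its augmented \v{C}ech complex is strictly exact for every Weiss cover.
\end{proposition}
\begin{proof}
If $(U_i)$ is a Weiss cover of $U$, then $(U_i^m)$ is an open cover of $U^m$. A locally finite partition of unity subordinate to it gives a bounded contraction of the augmented
\v{C}ech complex of compactly supported forms on $U^m$. So the augmented \v{C}ech complex of each $C_j$ is strictly exact. By Proposition~\ref{prop:hom} and the double complex
argument, the same holds for $G$. In particular $G$ satisfies Weiss codescent. It is multiplicative because $C$ is and because $\bt$ preserves cokernels.

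For $g$ in a compact subset of the interior of $\{g\mid gU\subseteq V\}$, the maps $\rho_{U,V}(g)$ on $C_0$ and their real partial derivatives in $g$ of order at most two are
equibounded. By Taylor's formula, $\rho_{U,V}$ is locally a real differentiable map to a Banach subobject of $\Hom(C_0(U),C_0(V))$. Hence the same is true for $G$.

It remains to check the Cauchy--Riemann equations. The antiholomorphic derivatives of $\rho_{U,V}$ at $g$ have the form $\rho_{U,V}(g)\mathcal L_{\bar\xi}$, where $\xi$ is a
holomorphic affine vector field and $\mathcal L_{\bar\xi}$ is the Lie derivative along its conjugate. Let $\iota$ be contraction with $\bar\xi$, extended as a derivation. On $C_0$
we have $\mathcal L_{\bar\xi}=\db\iota$. By~\eqref{eq:d}, the difference $d\iota-\db\iota$ is a sum over pairs of factors $\alpha=f\,d\bar z$ and $\beta=h\,d\bar z$, each contributing
\[
[\iota\alpha,\beta]+[\iota\beta,\alpha]=\bar\xi\cdot([f,h]+[h,f])\,d\bar z=0 .
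\]
Here we used that the coefficient of $\bar\xi$ commutes with $\partial_z$. So $\mathcal L_{\bar\xi}=d\iota$ on $C_0$, and it acts by zero on $G$.
\end{proof}

The weight vectors of $\cO'(D^m)$ are the derivatives of $\delta_0$. We identify $T^na\in L$ with $(\phi\mapsto\phi^{(n)}(0))\otimes a$. Then the weight space $\cS^m(D)_k$ is
$\Sym^m(L)_k$, with the discrete bornology.

\begin{proposition}\label{prop:Gmero}
$G$ has discrete weight spaces and meromorphic OPE.
\end{proposition}
\begin{proof}
A bounded set $B\subseteq G(D)_k$ is bounded in some $G^{\le m}(D)$. Its symbols span a finite-dimensional subspace of $\Sym^m(L)_k$. Lift this subspace linearly to the span of $B$,
and subtract from each element of $B$ the lift of its symbol. The result is a bounded set of weight vectors in $G^{\le m-1}(D)$. By induction on $m$, the span of $B$ is
finite-dimensional.

To apply Lemma~\ref{lem:mero}, we show that for each $m$ and each finite-dimensional graded subspace $\fe'\subseteq\fe$ there is an $N$ with the following property. If
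$c\in C_0^{\le m}(D)$ has labels in $\fe'$, then $l_k[c]=0$ for $k<-N$. This is clear for $m=0$. For $m>0$, choose a finite-dimensional graded $\fe''\supseteq\fe'$ such that all
products $a_{(n)}b$ with $a,b\in\fe'$ lie in $\C[T]\fe''\oplus\C K$. The contour integral defining $l_k$ can be taken on chains. It gives a representative
$c_k\in C_0^{\le m}(D)$ of $l_k[c]$ with labels in $\fe'$. The symbol of $c_k$ has weight $k$, so it vanishes if $k$ is less than $m$ times the lowest degree in $\fe'$. In that case
the reduction step replaces $c_k$ by a chain $c'\in C_0^{\le m-1}(D)$ with labels in $\fe''$. Then $l_k[c]=l_k[c']$, which vanishes by induction if $k<-N(m-1,\fe'')$.
\end{proof}

\begin{theorem}\label{thm:env}
There is an isomorphism $\bF V(\hat L)\cong G$ of holomorphic factorization algebras. Consequently there is a strict quasi-isomorphism $C\to\bF V(\hat L)$ of invariant
prefactorization algebras.
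\end{theorem}
\begin{proof}
The inclusion $\Omega_c^{0,1}\otimes\fe\subseteq C_0$ induces an equivariant map $\cO'\otimes\fe\to G^{\le1}$. Define $j:\hat L\to\bV G$ by sending $K$ to the unit and $T^na$ to the
image of $(\phi\mapsto\phi^{(n)}(0))\otimes a$. For $a\in\fe$, the field $j(a)(z)$ is the image of $\delta_z\otimes a$, so $j$ commutes with $T$.

Let $\chi\in C_c^\infty(D)$ be equal to $1$ near $\overline{B_{1/4}}$. By Stokes' theorem, $-z^n\db\chi$ represents the functional $\phi\mapsto\frac1{2\pi i}\oint z^n\phi\,dz$ on the
annulus $D\setminus\overline{B_{1/4}}$. Hence, for $a\in\fe$, $n\in\Z$ and $y\in\bV G$,
\begin{equation}\label{eq:mode}
j(a)_{(n)}y=\frac1{2\pi i}\oint z^n\,j(a)(z)\,y(0)\,dz=[-z^n\db\chi\otimes a]\cdot y(0),
\end{equation}
where $y(0)$ is taken in $G(B_{1/4})$. Let $n\ge0$ and $b\in\fe$, and let $\beta\in\Omega_c^{0,1}(B_{1/4})$ represent $\delta_0$. Formula~\eqref{eq:d} with $f=z^n\chi\otimes a$ turns
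\eqref{eq:mode} into
\[
j(a)_{(n)}j(b)=\sum_{i=0}^n\binom ni\big[z^{n-i}\beta\otimes a_{(i)}b\big]=j(a_{(n)}b).
\]
The last equality holds because $z^{n-i}\beta$ represents the zero functional for $i<n$, and because $\beta\otimes T^pc=(-\partial_z)^p\beta\otimes c$ represents $j(T^pc)$ for $c\in\fe$.
By sesquilinearity, $j$ is a homomorphism of Lie conformal algebras. It extends to a homomorphism $V(\hat L)\to\bV G$.

By~\eqref{eq:mode}, the operator $j(a)_{(-n-1)}$ with $n\ge0$ takes weight vectors in $G^{\le m-1}(D)$ to $G^{\le m}(D)$ and multiplies their symbols by $T^na/n!$. So the symbols of the
images of the PBW basis form a basis of $\Sym(L)$. By Proposition~\ref{prop:hom}, the images themselves form a basis of $\bV G$. Thus $V(\hat L)\cong\bV G$.

By Proposition~\ref{prop:counit}, it remains to show that $\varepsilon_D$ is a quotient map. For $a\in\fe^{\otimes m}$, the map $\mu_D(j^{\otimes m}a)$ is holomorphic with values in
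$G^{\le m}(D)$, and its symbol at $z$ is $[\delta_z\otimes a]$. By Lemma~\ref{lem:smear}, the counit maps $\cO'(D^m\setminus\Delta)\otimes\fe^{\otimes m}$ boundedly to $G^{\le m}(D)$, and
the symbol of the image of $\alpha\otimes a$ is its pushforward to $\cS^m(D)$. This pushforward is a quotient map by Lemma~\ref{lem:cauchy}(b). So, by Proposition~\ref{prop:hom}, each bounded
subset of $G^{\le m}(D)$ lies in the sum of a bounded subset of $G^{\le m-1}(D)$ and the image under $\varepsilon_D$ of a bounded set. Induction on $m$ finishes the proof.
\end{proof}

Together with Lemma~\ref{lem:dvs}, the theorem gives Bruegmann's conjecture.

\begin{corollary}\label{cor:KM}
The Kac--Moody factorization algebra of $(\fg,\kappa)$ is quasi-isomorphic to $(\bF V_{\fg,\kappa})^{\sm}$ as a prefactorization algebra of differentiable chain complexes. Its zeroth
bornological homology is isomorphic to $\bF V_{\fg,\kappa}$. The same statements hold for the Virasoro envelope and the universal Virasoro vertex algebra.
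\end{corollary}

\begin{remark}\label{rem:weak}
The conjecture in~\cite{Br} does not specify a smooth structure. Instead of $X^{\sm}$ one could take the sheaf $X^{\mathrm w}$ of maps whose composites with all bounded functionals are smooth,
following~\cite{KM} and the treatment of locally convex spaces in~\cite{CG}. With this reading the conjecture fails for every finite-dimensional $\fg\ne0$. Let $X=\bF V_{\fg,\kappa}(\C)$ and
$0\ne a\in\fg$, and consider
\[
\gamma(t)=\sum_{n\ge0}e^{i2^nt}\,T^na/n!\ \in\ \cO'(\C)\otimes\fg\subseteq X .
\]
For each $p$, this curve is $C^p$ in some Banach subobject, so it belongs to $X^{\mathrm w}$. If it belonged to $X^{\sm}$, all derivatives $\gamma^{(p)}(0)$ would come from one $G(B_R)$. The maps
$\cS^m(B_R)\to\cS^m(\C)$ are injective, so by Proposition~\ref{prop:hom} these derivatives would lie in $\cO'(B_R)\otimes\fg$. This is impossible for $2^p\ge R$, since $\gamma^{(p)}(0)$ sends $z^n$
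to $(i2^n)^pa$. Thus $X^{\sm}\ne X^{\mathrm w}$.

By Corollary~\ref{cor:KM}, a quasi-isomorphism as in the conjecture would give an isomorphism $\theta:X^{\sm}\to X^{\mathrm w}$. For each bounded functional $\ell$, the functional $\ell\theta$ is smooth
along the smooth curves of any Banach subobject, hence bounded~\cite[2.11]{KM}. The bounded functionals separate the points of $X$, and the bornology of $X$ is generated by countably many Banach
subobjects. By Baire's theorem and the closed graph theorem, $\theta$ is bounded. So $\theta$ preserves $X^{\sm}$, which forces $X^{\mathrm w}=X^{\sm}$, a contradiction.
\end{remark}

\subsection{Homotopy Weiss Codescent}

\begin{definition}
A prefactorization algebra $P$ of nonnegatively graded chain complexes of complete bornological spaces is a \emph{homotopy factorization algebra} if the following conditions hold. The maps
$\C\to P(\emptyset)$ and $P(U)\bt P(V)\to P(U\sqcup V)$ are strict quasi-isomorphisms, and the total augmented \v{C}ech complex of every Weiss cover is strictly exact. It is \emph{holomorphic} if it is
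affine-linearly invariant and each of its terms is a holomorphic precosheaf.
\end{definition}

By Lemma~\ref{lem:dvs}, $P^{\sm}$ then satisfies the homotopy codescent condition of~\cite[Chapter~6]{CG}. By Proposition~\ref{prop:G} and Theorem~\ref{thm:env}, $\bF V(\hat L)$, placed in degree zero, is a
homotopy factorization algebra. For other vertex algebras this can fail, even on a disc.

\begin{example}\label{ex:cech}
Let $\V=\C\oplus\C[T]x$ be the commutative vertex algebra in which $|x|=1$ and the ideal $\C[T]x$ has square zero. The evaluation map kills every expression with two labels in this ideal. It identifies
$\bF\V(d)$ with $\C\oplus\cO'(d)$ for each disc $d$. For a multidisc $W=d_1\sqcup\dots\sqcup d_m$, it follows that $\bF\V(W)$ is the sum of the spaces $\cO'(\prod_{i\in J}d_i)$ over all subsets
$J\subseteq\{1,\dots,m\}$.

Consider the Weiss cover of $D$ by the multidiscs whose components have radius at most $\frac14$. For $W$ in this cover, define a linear map
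\[
\theta_W:\bF\V(W)\to\cO'(\C)/\cO'(B_{1/4}),
\]
with target the algebraic quotient, as follows. It is pushforward along $(z,w)\mapsto(z-w)^2$ on the summands with $|J|=2$, and it is zero on the others. These maps are compatible with inclusions. Indeed, if two
components of $W$ lie in one component of a larger member of the cover, then $|z-w|<\frac12$ on their product, so $\theta_W$ kills the corresponding summand. Each intersection $W\cap W'$ has a Weiss cover by members
of our cover, and their observables span $\bF\V(W\cap W')$. Hence the $\theta_W$ together vanish on the \v{C}ech boundaries.

The element $x(\frac12)x(-\frac12)$ maps to zero in $\bF\V(D)$, but its image under $\theta$ is the class of $\delta_1$, which is not zero. So the augmented \v{C}ech complex is not exact. Weiss codescent holds here
only because cokernels involve taking a closure.
\end{example}

Let $\mathcal B$ be a $\Z$-graded set with a symmetric function $N:\mathcal B\times\mathcal B\to2\N$. Roitman~\cite[Sections~5 and~6]{Ro} constructs a vertex algebra $\mathfrak F(\mathcal B,N)$ which is universal among
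those with a map from $\mathcal B$ such that $a_{(n)}b=0$ for $a,b\in\mathcal B$ and $n\ge N(a,b)$. He proves that $a\mapsto e^a$ embeds it into the lattice vertex algebra of $\Z[\mathcal B]$ with the form
$(a|b)=-N(a,b)$. It is graded by the multidegree $\nu\in\N^{(\mathcal B)}$ and by the lattice weight. We shift the latter by a linear function of $\nu$ so that the generators have their prescribed degrees.

\begin{lemma}\label{lem:free}
$\mathfrak F(\mathcal B,N)\cong V(L\oplus\C K)$ for the trivial central extension of a graded Lie conformal algebra $L$ which is free over $\C[T]$ on homogeneous generators.
\end{lemma}
\begin{proof}
Let $L\subseteq\mathfrak F(\mathcal B,N)$ be the Lie conformal subalgebra generated by $\mathcal B$. Since $N\ge0$, the defining relations already hold in $L$. So the two universal properties give mutually inverse
homomorphisms between $\mathfrak F(\mathcal B,N)$ and $V(L\oplus\C K)$.

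The module $L$ is the direct sum of its components of multidegree $\nu\ne0$. Each of these lies in a Fock module, on which the degree is bounded below and $T(u\otimes e^\nu)=(\nu(-1)u+Tu)\otimes e^\nu$. Here $u$ is a
polynomial in the creation operators. The operator $T$ preserves its polynomial degree, and multiplication by $\nu(-1)\ne0$ raises it. So $T$ is injective on each component. A graded $\C[T]$-module which is bounded below
and on which $T$ is injective is free on homogeneous generators.
\end{proof}

For a vertex algebra $\V$, let $\mathcal B_\V=\bigsqcup_k\V_k$. Let $N_\V(a,b)$ be the least $N\in2\N$ such that $a_{(n)}b=0$ for all $n\ge N$. This function is symmetric by skew-symmetry. We obtain a functor from vertex
algebras to the category of pairs $(\mathcal B,N)$ and graded maps which do not increase $N$. It is right adjoint to $\mathfrak F$. Let $\Phi\V=\mathfrak F(\mathcal B_\V,N_\V)$ be the resulting comonad, and let
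$\V_\bullet=\Phi^{\bullet+1}\V$ be its augmented simplicial resolution of $\V$.

\begin{definition}
$\LF\V(U)$ is the normalized chain complex of the simplicial object $\bF\V_\bullet(U)$. Its multiplication maps are the shuffle map followed by the multiplication maps of the $\bF\V_n$.
\end{definition}

\begin{theorem}\label{thm:derived}
$\LF\V$ is a holomorphic homotopy factorization algebra, functorial in $\V$. The augmentation $\LF\V\to\bF\V$ has the following properties.
\begin{enumerate}
\item[(a)] The weight $k$ subcomplex of $\LF\V(D)$ consists of discrete spaces, and the augmentation is a quasi-isomorphism from it to $\V_k$. The maps $\mu$ induced on homology are those of $\V$.
\item[(b)] It identifies $\bF\V$ with the cokernel of the differential $(\LF\V)_1\to(\LF\V)_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The shuffle map is associative, symmetric and unital. By the Eilenberg--Zilber theorem~\cite[Section~8.5]{We}, it is a chain homotopy equivalence, with homotopies given by universal formulas in the faces and degeneracies.
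Each $\bF\V_n$ is multiplicative, so $\LF\V$ is an invariant prefactorization algebra which is multiplicative up to chain homotopy equivalence. Its $n$-th term is a direct summand of the precosheaf $\bF\V_n$, so it is
holomorphic. By Lemma~\ref{lem:free}, Theorem~\ref{thm:env} and Proposition~\ref{prop:G}, the augmented \v{C}ech complex of this term is strictly exact for every Weiss cover. Hence the total complex is strictly exact.

By Theorem~\ref{thm:Br}, the weight $k$ subcomplex of $\LF\V(D)$ is the normalized complex of the degree $k$ part of $\V_\bullet$. After applying the right adjoint, the augmented simplicial object $\V_\bullet\to\V$ has an
extra degeneracy~\cite[Section~8.6]{We}. So in each degree $k$, the underlying simplicial set is homotopy equivalent to the discrete set $\V_k$. The homology of the normalized complex of a simplicial vector space is given by
its homotopy groups, so it is $\V_k$ in degree zero and vanishes otherwise. The augmentation is a morphism of invariant prefactorization algebras, so it respects $\mu$. This proves (a).

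Let $Q$ be the cokernel in (b). It is a holomorphic prefactorization algebra. The $l_k$ are natural idempotents, so taking weight spaces commutes with cokernels, and $Q\to\bF\V$ induces $\bV Q\cong\V$ by (a). By
Proposition~\ref{prop:adj}, this morphism has a section $s:\bF\V\to Q$, and the epimorphism $\bF\V_0\to Q$ factors through $s$. Thus $s$ is both a split monomorphism and an epimorphism, hence an isomorphism.
\end{proof}

Example~\ref{ex:cech} shows that the augmentation is not a quasi-isomorphism on all open sets in general. We end by collecting our results.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item On holomorphic prefactorization algebras with discrete weight spaces and meromorphic OPE, $\bV$ has the fully faithful left adjoint $\bF$.
\item For a holomorphic factorization algebra $F$, the following are equivalent:
\begin{enumerate}
\item $F$ is tame;
\item $F$ has discrete weight spaces and meromorphic OPE, and $\varepsilon_D$ is a quotient map;
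\item $F\cong\bF\V$ for some vertex algebra $\V$.
\end{enumerate}
Hence $\bF$ and $\bV$ are inverse equivalences between vertex algebras and tame holomorphic factorization algebras.
\item Every vertex algebra which is bounded below and has finite-dimensional weight spaces of non-polynomial growth also arises from a holomorphic factorization algebra which is not tame.
\item If $L$ is free over $\C[T]$ on homogeneous generators, then the twisted factorization envelope of $\hat L$ is strictly quasi-isomorphic to $\bF V(\hat L)$.
\item For every vertex algebra $\V$, the weight spaces of the holomorphic homotopy factorization algebra $\LF\V$ have homology $\V$, concentrated in degree zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Part~1 is Proposition~\ref{prop:adj} together with Theorem~\ref{thm:Br}. In part~2, (a) implies (b) by Proposition~\ref{prop:weights} and Theorem~\ref{thm:tame}, (b) implies (c) by Proposition~\ref{prop:counit}, and (c) implies (a)
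by Proposition~\ref{prop:Ftame}. Parts~3, 4 and~5 are Proposition~\ref{prop:wild}, Theorem~\ref{thm:env} and Theorem~\ref{thm:derived}.
\end{proof}

\end{document}
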